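\documentclass[12pt,fleqn,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the light cone bound]{A short proof of the light cone bound for Markov quantum open systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the exponential light cone bound of Sigal and Wu for the von Neumann--Lindblad equation, under the same hypotheses and with the same speed. The proof applies Gronwall's inequality to the translates of one bounded function, the parallel sum of finitely many exponentials.
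\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Markov open dynamics}\label{sec:setup}
This paper concerns the speed at which a Markov open quantum system on $\mathcal H=L^2(\Lambda)$, with $\Lambda=\R^n$ or $\Lambda=\mathbb Z^n$, spreads in space. Sigal and Wu \cite{SW} showed that, under analyticity assumptions, the probability of leaving a linear cone is exponentially small. Their theorem is a counterpart of the Lieb--Robinson bound \cite{LR} and of its dissipative versions \cite{NVZ,Pou}. We give a more elementary proof of it.

The state of the system is a positive trace-class operator $\rho_t$. It obeys the von Neumann--Lindblad equation $\partial_t\rho_t=L\rho_t$ (see \cite{GKS,Lind}), where $L=L_0+G$ and
\begin{equation}
L_0\rho=-i[H,\rho],\qquad
G\rho=\sum_{j=1}^\infty\Big(W_j\rho W_j^*-\frac12\{W_j^*W_j,\rho\}\Big).
\end{equation}
The Hamiltonian $H$ and the jump operators $W_j$ are subject to the usual conditions:
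\begin{itemize}
\item[(H)] $H$ is self-adjoint on $\mathcal H$.
\item[(W)] Each $W_j$ is bounded, and the series $\sum_jW_j^*W_j$ is weakly convergent.
\end{itemize}
More precisely, $L_0$ is the generator of the group $\lambda\mapsto e^{-iHt}\lambda e^{iHt}$ on the trace class $\cS_1$. The only result on open systems that we quote is the existence theorem (see \cite[Section 5.5]{Dav}): under (H) and (W), the map $G$ is bounded on $\cS_1$, and $L$, with domain $\D(L_0)$, generates a strongly continuous semigroup $\beta_t=e^{tL}$, $t\ge0$, which preserves positivity and the trace.

\smallskip
\noindent\underline{Notation.} We write $\cS_1^+$ for the positive cone of $\cS_1$, $\|\cdot\|_1$ for the trace norm, and $\|\cdot\|_1^{op}$ for the norm of a map on $\cS_1$. Inner products are antilinear in the first argument. For a bounded self-adjoint $A$, $\sup A$ is the top of its spectrum. A function on $\R^n$ is identified with the operator of multiplication by its restriction to $\Lambda$, and $\int_\Lambda$ is a sum if $\Lambda=\mathbb Z^n$. Sets $X,Y\subset\Lambda$ are measurable and nonempty, $d_{XY}$ is their distance, $\chi_X$ is the indicator of $X$, and $\hat\chi_X\lambda:=\chi_X\lambda\chi_X$.

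\subsection{The light cone bound}
Let $T_\zeta:=e^{-i\zeta\cdot x}$, so that $T_{i\eta}=e^{\eta\cdot x}$. Fix $a>0$ and put $S_a^n:=\{\zeta\in\mathbb C^n:\max_k|\im\zeta_k|<a\}$. The hypotheses of \cite{SW} are as follows.
\begin{itemize}
\item[(AH)] For $\xi\in\R^n$, the operator $H_\xi:=T_\xi HT_{-\xi}$ has domain $\D(H)$. The map $\xi\mapsto H_\xi(H+i)^{-1}$ extends to an analytic family of bounded operators $H_\zeta(H+i)^{-1}$, $\zeta\in S_a^n$. For each $\eta\in\R^n$ with $|\eta|\in(0,a)$, the operator $\im H_{i\eta}=\frac1{2i}(H_{i\eta}-H_{i\eta}^*)$ is bounded.
\item[(AW)] Each map $\xi\mapsto T_\xi W_jT_{-\xi}$ extends to an analytic family of bounded operators $W_{j,\zeta}$, $\zeta\in S_a^n$. For each $\zeta$, the sequence $(W_{j,\zeta})_j$ obeys (W).
\end{itemize}
For $|\eta|<a$, these conditions and the Cauchy--Schwarz inequality show that
\begin{equation}\label{M}
M_\eta:=\im H_{i\eta}+\frac12\sum_j\Big((W_{j,i\eta})^*W_{j,i\eta}-\re\big[(W_{j,-i\eta})^*W_{j,i\eta}\big]\Big)
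\end{equation}
is bounded and self-adjoint. In \cite{SW} this operator is written $\im H_{i\eta}+\tilde G_{i\eta}$, and it defines the speed
\begin{equation}
c'(\nu):=\frac1\nu\,\sup_{|\eta|=\nu}\,\sup M_\eta,\qquad 0<\nu<a.
\end{equation}

\begin{theorem}[Sigal--Wu]\label{thm}
Suppose that (H), (W), (AH) and (AW) hold, and let $0<\mu<\nu<a$. Then $0\le c'(\nu)<\infty$. For every $c>c'(\nu)$, all $X,Y\subset\Lambda$ and all $t\ge0$,
\begin{equation}\label{main}
\|\hat\chi_X\beta_t\hat\chi_Y\|_1^{op}\le Ce^{-2\mu(d_{XY}-ct)},
\end{equation}
where $C$ depends only on $n$ and on $\theta:=\max\{\mu/\nu,\,c'(\nu)/c\}\in(0,1)$.
\end{theorem}

The proof is given in Section~\ref{sec:proof}. The threshold $c(\mu)$ in \cite[Theorem 1.1]{SW} is, by definition, $c'(\nu)$ at $\nu=\mu/(1-\frac52\epsilon)$, where $\epsilon>0$ is an auxiliary parameter. So Theorem~\ref{thm} is that theorem for every admissible $\epsilon$. For a given generator and a given $\epsilon$, our constant is a function of $n$, $c$ and $\mu$. If $c\ge c(\mu)/(1-\frac52\epsilon)$, it depends on $n$ and $\epsilon$ alone.

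The two companion statements, \cite[Corollary 1.2 and Theorem 1.3]{SW}, follow at once. Let $\beta_t'$ be the dual evolution of bounded observables, defined by $\Tr(\beta_t'(A)\lambda)=\Tr(A\beta_t\lambda)$.

\begin{corollary}
In the setting of Theorem~\ref{thm}, $\|\hat\chi_Y\beta_t'\hat\chi_X\|\le Ce^{-2\mu(d_{XY}-ct)}$. If $\rho\in\cS_1^+$ and $\Tr(\chi_{\Lambda\setminus Y}\rho)=0$, then
\[
\Tr(\chi_X\beta_t\rho)\le Ce^{-2\mu(d_{XY}-ct)}\Tr\rho .
\]
\end{corollary}

\begin{proof}
The map $\hat\chi_Y\beta_t'\hat\chi_X$ is the adjoint of $\hat\chi_X\beta_t\hat\chi_Y$. The condition on $\rho$ gives $\rho=\hat\chi_Y\rho$.
\end{proof}

\subsection{Relation to earlier work and outline of the argument}
For the von Neumann--Lindblad equation, light cones with power-law tails were established in \cite{BFLS,BFLOSZ} by means of propagation observables and commutator expansions. For unitary dynamics, exponential tails were obtained in \cite{CJWW,FLSZ,SW0} by conjugating the propagator with exponentials, in the spirit of Combes and Thomas \cite{CT}. See \cite{BLPS} for a recent use of the Combes--Thomas estimate in spin systems.

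The only earlier proof of Theorem~\ref{thm} known to us is the one in \cite{SW}. It constructs a family of deformed semigroups on $\cS_1$ by a Dyson expansion, proves their analyticity and a positivity property, and deduces \eqref{main} for two small balls. It then partitions $X$ and $Y$, controls the cross terms by a dilation theorem for completely positive maps, and sums over the pieces with an estimate from \cite{SW0}.

We need none of these steps. The natural alternative, familiar from heat kernel bounds \cite{Gaf,Dav87}, is to find a weight $F$ with $L'F\le2\kappa F$, where $L'$ is the dual generator, and to apply Gronwall's inequality. Conditions of this form also occur in the theory of conservative quantum semigroups \cite{CF}. The obstacle is that $H$ and $W_j$ are nonlocal, while $c'(\nu)$ refers only to the unbounded weights $e^{2\eta\cdot x}$, each of which sees a single direction. Our observation is that the inequality passes, with no error term, from these weights to their \emph{parallel sum}
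\[
F(x)=\Big(\sum_{\eta\in E}e^{-2\eta\cdot x}\Big)^{-1}.
\]
This takes one application of the Cauchy--Schwarz inequality for numbers. For a suitable finite set $E$, the function $F$ is bounded and decays exponentially in all directions. Superpositions of its translates then handle arbitrary sets $X$ and $Y$.

Parallel sums of matrices were introduced by Anderson and Duffin \cite{AD}. Our Lemma~\ref{lem:par} is an infinitesimal form, for multiplication operators, of the known inequality $\Phi(A:B)\le\Phi(A):\Phi(B)$, where $\Phi$ is a positive map and $A:B=(A^{-1}+B^{-1})^{-1}$; see Ando \cite{Ando}. The reduction to finitely many directions is common in large deviation theory and appears in \cite{CJWW}. We have not seen parallel sums used for propagation bounds before.

Section~\ref{sec:proof} derives the theorem from two propositions. Section~\ref{sec:ineq} contains the inequality for parallel sums, and Section~\ref{sec:props} proves the propositions. Appendix~\ref{app} records the routine Gronwall argument.

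\section{Proof of Theorem~\ref{thm} given Propositions~\ref{prop:exp} and~\ref{prop:F}}\label{sec:proof}

From now on the four hypotheses are in force. Let $\D_c$ be the space of compactly supported elements of $\D(H)$, and let $K:=-iH-\frac12\sum_jW_j^*W_j$. A \emph{weight} is a smooth function $f:\R^n\to(0,\infty)$. For a weight $f$ and $u\in\D_c$, we define
\begin{equation}\label{q}
q(f,u):=2\re\lan fu,Ku\ran+\sum_j\int_\Lambda f\,|W_ju|^2\ \in(-\infty,\infty].
\end{equation}
This gives a meaning to $\lan u,(L'f)u\ran$. The first proposition settles the domain questions and evaluates $q$ on exponentials.

\begin{prop}\label{prop:exp}
(a) The space $\D_c$ is a core for $H$ and is invariant under multiplication by smooth functions.

(b) Let $f=e^{2\eta\cdot(x-y)}$ with $|\eta|<a$ and $y\in\R^n$. If $u\in\D_c$ and $v=\sqrt f\,u$, then
\begin{equation}\label{exp}
\im\lan fu,Hu\ran=\lan v,(\im H_{i\eta})v\ran,\qquad q(f,u)=2\lan v,M_\eta v\ran .
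\end{equation}
\end{prop}

\begin{prop}\label{prop:F}
Let $E$ be a finite nonempty subset of $\{|\eta|<a\}$, and put
\[
\kappa:=\max_{\eta\in E}\,\sup M_\eta,\qquad
F_y(x):=\Big(\sum_{\eta\in E}e^{-2\eta\cdot(x-y)}\Big)^{-1},\quad y\in\R^n .
\]
Then
\begin{equation}\label{lyap}
q(F_y,u)\le2\kappa\lan u,F_yu\ran,\qquad u\in\D_c .
\end{equation}
If $F_0$ is bounded, then also
\begin{equation}\label{gron}
\Tr(F_y\,\beta_t\rho)\le e^{2\kappa t}\Tr(F_y\rho),\qquad \rho\in\cS_1^+,\ t\ge0 .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{Step 1: the choice of $E$.} For now let $\theta\in(0,1)$ be arbitrary, and put $\sigma:=\theta\nu$. Choose a finite $\frac{1-\theta}2$-dense subset $E_0$ of the unit sphere, and take $E=\nu E_0$. Then $\kappa\le\nu c'(\nu)$. For each $x$ there is $\eta\in E$ with $-2\eta\cdot x\ge(1+\theta)\nu|x|$, so
\[
0<F_0(x)\le e^{-(\nu+\sigma)|x|}.
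\]
Hence the numbers $I_\pm:=\int_{\R^n}F_0(x)e^{\pm2\sigma|x|}\,dx$ are finite and positive. By scaling, $C_0:=I_+/I_-\ge1$ depends only on $n$ and $\theta$.

\emph{Step 2: the speed is finite and nonnegative.} Let $|\eta|\le\sigma$. Then
\[
\int_{\R^n}F_y(x)e^{2\eta\cdot y}\,dy=b\,e^{2\eta\cdot x}\quad\text{for some constant } b\in[I_-,I_+].
\]
We integrate \eqref{lyap} against $e^{2\eta\cdot y}dy$. Tonelli's theorem applies to the last term of \eqref{q}. Fubini's theorem applies to the other terms, since $u$ has compact support. We get $q(e^{2\eta\cdot x},u)\le2\kappa\|e^{\eta\cdot x}u\|^2$, and so $\sup M_\eta\le\kappa$ by Proposition~\ref{prop:exp}. Since $M_0=0$, the choice $\eta=0$ gives $0\le\kappa\le\nu c'(\nu)$. The choice $|\eta|=\sigma$ gives $\sigma c'(\sigma)\le\kappa<\infty$. As $0<\sigma<\nu<a$ are arbitrary here, $0\le c'<\infty$ on $(0,a)$.

\emph{Step 3: arbitrary sets.} Let $w(x):=e^{-2\sigma\dist(x,X)}$ for $x\in\R^n$. The ratio $w(y)/w(x)$ lies between $e^{-2\sigma|x-y|}$ and $e^{2\sigma|x-y|}$, so
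\[
I_-\,w(x)\le\int_{\R^n}F_y(x)\,w(y)\,dy\le I_+\,w(x).
\]
For $\rho\in\cS_1^+$, the functional $f\mapsto\Tr(f\rho)$ is integration against a finite positive measure. Integrating \eqref{gron} against $w(y)dy$ therefore gives
\begin{equation}\label{weighted}
\Tr(w\,\beta_t\rho)\le C_0\,e^{2\nu c'(\nu)t}\Tr(w\rho).
\end{equation}
Now take $\theta$ as in the theorem, so that $\sigma\ge\mu$ and $\nu c'(\nu)\le\sigma c$. We have $\chi_X\le w$ everywhere and $w\le e^{-2\sigma d_{XY}}$ on $Y$. Thus \eqref{weighted}, applied to $\hat\chi_Y\rho$, yields
\[
\|\hat\chi_X\beta_t\hat\chi_Y\rho\|_1=\Tr(\chi_X\,\beta_t\hat\chi_Y\rho)\le C_0\,e^{-2\sigma(d_{XY}-ct)}\Tr\rho .
\]
Here $\sigma$ may be replaced by $\mu$. If $d_{XY}\ge ct$, this is because $\sigma\ge\mu$. If $d_{XY}<ct$, it is because the left side is at most $\Tr\rho$.

Finally, splitting the real and imaginary parts of $\lambda\in\cS_1$ into their positive and negative parts gives $\lambda=\rho_1-\rho_2+i(\rho_3-\rho_4)$, with $\rho_k\in\cS_1^+$ and $\sum_k\Tr\rho_k\le2\|\lambda\|_1$. This proves \eqref{main} with $C=2C_0$.
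\end{proof}

\section{An inequality for parallel sums}\label{sec:ineq}

\begin{lemma}\label{lem:par}
Let $f_1,\dots,f_m$ be weights and $F:=(\sum_kf_k^{-1})^{-1}$. Suppose that $u$ and the vectors $u_k:=f_k^{-1}Fu$ belong to $\D_c$. Then
\begin{equation}\label{lin}
\lan Fu,Au\ran=\sum_k\lan f_ku_k,Au_k\ran
\end{equation}
for every linear operator $A:\D_c\to\mathcal H$, and
\begin{equation}\label{par}
q(F,u)\le\sum_kq(f_k,u_k).
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum_ku_k=u$ and $f_ku_k=Fu$, which gives \eqref{lin}. By the Cauchy--Schwarz inequality, pointwise on $\Lambda$,
\[
F\,|W_ju|^2=F\,\Big|\sum_kW_ju_k\Big|^2\le\sum_kf_k\,|W_ju_k|^2 .
\]
Integrate this, sum over $j$, and add twice the real part of \eqref{lin} with $A=K$. The result is \eqref{par}.
\end{proof}

\section{Proof of Propositions~\ref{prop:exp} and~\ref{prop:F}}\label{sec:props}

\subsection{Proof of Proposition~\ref{prop:exp}: exponential weights}
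By (AH), $T_\xi\D(H)=\D(H)$ for real $\xi$. An analytic function on $S_a^n$ is determined by its values on $\R^n$. Hence, for $u,v\in\D(H)$, $\zeta\in S_a^n$ and $\xi\in\R^n$,
\begin{equation}\label{cov}
\lan H_{\bar\zeta}v,u\ran=\lan v,H_\zeta u\ran,\qquad H_{\zeta+\xi}u=T_\xi H_\zeta T_{-\xi}u .
\end{equation}

(a) This part is trivial if $H$ is bounded. In general it rests on the estimate
\begin{equation}\label{lip}
\|H_\xi-H\|\le C_1|\xi|,\qquad\xi\in\R^n .
\end{equation}
For $H=\omega(-i\nabla)+V(x)$, this just says that $\omega$ is Lipschitz. We derive it from (AH) by a contour integral.

Let $\|u\|_H:=\|(H+i)u\|$. By (AH), there is $\ell>0$ such that
\[
\|T_{-\xi}u\|_H=\|(H_\xi+i)u\|\le e^{\ell}\|u\|_H\quad\text{for }|\xi|\le1 .
\]
By the group law, $\|T_\xi u\|_H\le e^{\ell(1+|\xi|)}\|u\|_H$ for all $\xi\in\R^n$. Fix $0<\delta<\min\{a,\pi/\ell\}$ and put $N:=\max_k\|\im H_{i\delta e_k}\|$, where $e_1,\dots,e_n$ are the coordinate vectors. For a unit vector $u\in\D(H)$, let $h(z):=\lan u,H_{ze_k}u\ran$. By \eqref{cov}, for real $s$ and uniformly in $r\in[-\delta,\delta]$,
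\[
h(\bar z)=\overline{h(z)},\qquad h(s+ir)=O(e^{\ell|s|}),\qquad|\im h(s+i\delta)|\le N .
\]
Put $\gamma:=\pi/(2\delta)$ and integrate $\gamma^2h(s+z)/\sinh^2(\gamma z)$ over the boundary of the strip $|\im z|\le\delta$. The integrand decays exponentially, since $2\gamma>\ell$. Its only singularity in the strip is $z=0$, with residue $h'(s)$. As $\sinh^2(\gamma(\tau\pm i\delta))=-\cosh^2(\gamma\tau)$, the residue theorem gives
\[
|h'(s)|=\frac{\gamma^2}{\pi}\,\Big|\int_\R\frac{\im h(s+\tau+i\delta)}{\cosh^2(\gamma\tau)}\,d\tau\Big|\le\frac N\delta .
\]
So the symmetric operator $H_{se_k}-H$ has norm at most $N|s|/\delta$. Changing one coordinate of $\xi$ at a time and using \eqref{cov}, we obtain \eqref{lip}.

The rest is standard. Write $g\in C_c^\infty(\R^n)$ as $g=\int\tilde g(\xi)T_\xi\,d\xi$, where $\tilde g$ is a Schwartz function. On $\D(H)$ we have $[H,T_\xi]=(H-H_\xi)T_\xi$. Since $H$ is closed, \eqref{lip} shows that $g\D(H)\subset\D(H)$ and
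\[
\|[H,g]\|\le C_1\int|\xi|\,|\tilde g(\xi)|\,d\xi .
\]
On the support of a given $u\in\D_c$, any smooth function agrees with such a $g$. This proves the invariance of $\D_c$. If $g(0)=1$ and $g_R:=g(\cdot/R)$, then $g_R\to1$ strongly and $\|[H,g_R]\|=O(1/R)$ as $R\to\infty$. Thus $g_Ru\to u$ in the graph norm for every $u\in\D(H)$, and $\D_c$ is a core.

\smallskip
(b) By homogeneity we may take $y=0$. Then $v=e^{\eta\cdot x}u$, and $v\in\D_c$ by (a). If $\varphi,\psi\in\mathcal H$ have compact support, then $T_\zeta\varphi$ and $T_\zeta\psi$ are entire in $\zeta$, and the same holds for $u$ and $v$. So the identities
\[
\lan T_{-\bar\zeta}v,Hu\ran=\lan H_{\bar\zeta}v,T_\zeta u\ran,\qquad
\lan T_{-\bar\zeta}\varphi,W_j\psi\ran=\lan\varphi,W_{j,\zeta}T_\zeta\psi\ran
\]
extend from real $\zeta$ to all of $S_a^n$. The first one at $\zeta=i\eta$, together with \eqref{cov}, gives $\lan fu,Hu\ran=\lan v,H_{i\eta}v\ran$. Taking imaginary parts proves the first formula in \eqref{exp}. The second identity, with $(\zeta,\psi)=(i\eta,u)$ and $(\zeta,\psi)=(-i\eta,fu)$, gives
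\[
e^{\eta\cdot x}W_ju=W_{j,i\eta}v,\qquad e^{-\eta\cdot x}W_j(fu)=W_{j,-i\eta}v
\]
almost everywhere. Substituting in \eqref{q}, we find
\[
q(f,u)=2\lan v,(\im H_{i\eta})v\ran+\sum_j\Big(\|W_{j,i\eta}v\|^2-\re\lan W_{j,-i\eta}v,W_{j,i\eta}v\ran\Big),
\]
which equals $2\lan v,M_\eta v\ran$ by \eqref{M}.\qed

\subsection{Proof of Proposition~\ref{prop:F}: the bounded weight}
Let $u\in\D_c$. We apply Lemma~\ref{lem:par} to the weights $f_\eta:=e^{2\eta\cdot(x-y)}$, $\eta\in E$. The vectors $u_\eta:=f_\eta^{-1}F_yu$ lie in $\D_c$ by Proposition~\ref{prop:exp}(a). Put $v_\eta:=\sqrt{f_\eta}\,u_\eta$. By \eqref{lin} with $A=1$, we have $\sum_\eta\|v_\eta\|^2=\lan u,F_yu\ran$. Hence \eqref{par} and \eqref{exp} give
\[
q(F_y,u)\le2\sum_{\eta\in E}\lan v_\eta,M_\eta v_\eta\ran\le2\kappa\lan u,F_yu\ran,
\]
which is \eqref{lyap}. Likewise, \eqref{lin} with $A=H$ and \eqref{exp} give
\[
|\im\lan F_yu,Hu\ran|\le\max_{\eta\in E}\|\im H_{i\eta}\|\,\lan u,F_yu\ran .
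\]
If $F_0$ is bounded, Lemma~\ref{lem:gron} therefore applies to $f=F_y$ and yields \eqref{gron}.\qed

\appendix

\section{On Gronwall's inequality for averages}\label{app}

\begin{lemma}\label{lem:gron}
Let $f$ be a bounded weight. Suppose that there are constants $C_2$ and $\kappa$ such that, for all $u\in\D_c$,
\[
|\im\lan fu,Hu\ran|\le C_2\|u\|^2,\qquad q(f,u)\le2\kappa\lan u,fu\ran .
\]
Then $\Tr(f\beta_t\rho)\le e^{2\kappa t}\Tr(f\rho)$ for all $\rho\in\cS_1^+$ and $t\ge0$.
\end{lemma}

\begin{proof}
By the first hypothesis, there is a bounded self-adjoint operator $B$ with $2\im\lan fu,Hu\ran=\lan u,Bu\ran$ on $\D_c$. Since $\D_c$ is a core, this identity holds on $\D(H)$. Differentiating $\lan e^{-iHt}u,fe^{-iHt}u\ran$ for $u\in\D(H)$, we obtain
\[
e^{iHt}fe^{-iHt}=f+\int_0^te^{iHs}Be^{-iHs}\,ds
\]
in the strong sense. So $\Tr(fL_0\lambda)=\Tr(B\lambda)$ for $\lambda\in\D(L_0)$. For these $\lambda$ it follows that $\Tr(fL\lambda)=\Tr(A\lambda)$, where
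\[
A:=B+\sum_j\Big(W_j^*fW_j-\frac12\{W_j^*W_j,f\}\Big).
\]
The operator $A$ is bounded by (W), and $\lan u,Au\ran=q(f,u)$ on $\D_c$. Hence $A\le2\kappa f$. The identity
\[
\Tr(f\beta_t\lambda)=\Tr(f\lambda)+\int_0^t\Tr(A\beta_s\lambda)\,ds
\]
holds for $\lambda\in\D(L_0)$, and by density for all $\lambda\in\cS_1$. If $\rho\in\cS_1^+$, then $\beta_t\rho\ge0$, so $\partial_t\Tr(f\beta_t\rho)\le2\kappa\Tr(f\beta_t\rho)$. Integrating this inequality proves the lemma.
\end{proof}

\end{document}
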